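\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}\def\W{\mathbb W}
\def\scr{\mathscr}\def\d{\mathrm d}\def\e{\mathrm e}\def\vv{\varepsilon}
\def\<{\langle}\def\>{\rangle}
\def\Var{\operatorname{Var}}\def\Ent{\operatorname{Ent}}

\title{\bf Short Proofs of the Log-Harnack Inequality and Bismut Formula for
McKean--Vlasov SDEs with Singularities in all Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang and Wang obtained a log-Harnack inequality and a Bismut formula for
McKean--Vlasov SDEs whose drift is locally integrable in time and space and
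half-Dini continuous in the distribution. We give short derivations of both
from known estimates for distribution-free SDEs. The first uses a Poincar\'e
inequality to turn Girsanov's $\chi^2$-bound into Wasserstein bounds. The
second uses weak compactness in a Hilbert space. We also correct one point in
the hypotheses: an example shows that the original integrability condition is
insufficient when the Lipschitz part of the drift is unbounded.
\end{abstract}

\section{Introduction}

Fix $T>0$ and $k\in(1,\infty)$. Denote by $\scr P_k$ the space of probability
measures on $\R^d$ with finite $k$-th moment, and by $\W_k$ its Wasserstein
distance. Given an $m$-dimensional Brownian motion $W_t$ on a complete filtered
probability space, we are concerned with the equation
\begin{equation}\label{E}
\d X_t=b_t(X_t,\scr L_{X_t})\,\d t+\sigma_t(X_t)\,\d W_t,\qquad t\in[0,T].
\end{equation}
Here $\scr L_{X_t}$ is the law of $X_t$, and the coefficients
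$b:[0,T]\times\R^d\times\scr P_k\to\R^d$ and
$\sigma:[0,T]\times\R^d\to\R^d\otimes\R^m$ are measurable. When \eqref{E} is
well-posed, we write $P_t^*\gamma$ for the law at time $t$ of the solution with
initial law $\gamma$, and $P_tf(\gamma):=\int f\,\d P_t^*\gamma$.

Two tools describe how $P_t^*\gamma$ depends on $\gamma$. The log-Harnack
inequality \cite{W10} bounds the relative entropy of two solutions by the
distance between their initial laws. The Bismut formula \cite{B,EL} expresses
the derivative of $P_tf$ without differentiating $f$. For drifts that are
$\W_2$-Lipschitz or Lions differentiable in the distribution, see
\cite{W18,W1} for the former and \cite{RW19,W2} for the latter.

Huang and Wang \cite[Theorems 2.1 and 3.3]{HW} treated a much rougher
dependence on the distribution, measured by
\[
\W_\alpha(\mu,\nu):=\sup_{[f]_\alpha\le1}|\mu(f)-\nu(f)|,\qquad
[f]_\alpha:=\sup_{x\ne y}\frac{|f(x)-f(y)|}{\alpha(|x-y|)}.
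\]
The modulus $\alpha$ is taken from the class $\scr A$ of increasing concave
functions on $[0,\infty)$ that vanish exactly at $0$ and satisfy
$\int_0^1\alpha(r)^2r^{-1}\d r<\infty$. Both of their results rest on the
estimate
\begin{equation}\label{KEY}
\W_\alpha(P_t^*\gamma,P_t^*\tilde\gamma)\le c\,\kappa_t\W_k(\gamma,\tilde\gamma),
\qquad \kappa_t:=\frac{\alpha(\sqrt t)}{\sqrt t}.
\end{equation}
Their proof of \eqref{KEY} compares solutions pathwise, by Zvonkin's transform,
maximal functions and a stochastic Gronwall lemma, and then differentiates along
a curve of initial laws. For the Bismut formula they first solve a fixed point
problem for functions on $[0,T]\times\R^d\times\scr P_k$, and then show that
difference quotients converge to its solution in a weighted uniform norm.

The closest later work is by Huang, Ren and Wang \cite{HRW}, who also allow
distribution dependent noise. They reach estimates like \eqref{KEY} by Duhamel's
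formula and an interpolation inequality. They keep the pathwise comparison for
$\W_k$, assume $\sigma\sigma^*$ to be H\"older continuous, and bound the entropy
for drifts that are Dini continuous in space. Ren \cite{R} proves a Bismut formula
for convolution drifts with singular but weakly differentiable kernels, by
constructing the derivative process of \eqref{E}.

In this paper we reprove both theorems of \cite{HW}. As there, we freeze the
distribution, quote estimates for the resulting classical SDE, and change the
drift by Girsanov's theorem. The quoted estimates are collected in
Proposition~\ref{CL}. The only one not used in \cite{HW} is a Poincar\'e
inequality, which is part of the same theorem of \cite{W1} as the classical
log-Harnack inequality. Beyond this proposition we need no PDE estimate and no
pathwise comparison.

Section 2 treats the log-Harnack inequality. The point is that, by the
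Poincar\'e inequality, the $\chi^2$-divergence supplied by Girsanov's theorem
controls both $\W_\alpha$ and $\W_2$. Then \eqref{KEY} follows from one
application of the ordinary Gronwall lemma.

Section 3 treats the Bismut formula. Since $\kappa\in L^2([0,T])$, estimate
\eqref{KEY} says that the difference quotients of the drift are bounded in a
Hilbert space. Each weak limit point solves a linear equation that has at most
one solution. This gives the existence of the derivative and its formula
together.

One correction to the hypotheses of \cite{HW} is needed. Their localized
$L^q_p$-norm takes the supremum over unit balls after integrating in time. With
this order and an unbounded Lipschitz part of the drift, the log-Harnack
inequality can fail even for a classical SDE (Example~\ref{EX}). For unbounded
Lipschitz parts we therefore take the supremum first; this is condition $(A_3)$
below. It is used only to justify Proposition~\ref{CL}, whose estimates are
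printed without it in \cite{W1,W2}, the form in which \cite{HW} quotes those
papers. Our deduction of the two theorems from that proposition uses only the
hypotheses of \cite{HW}.

\section{Log-Harnack Inequality}

\subsection{Assumption and main result}

For $\alpha\in\scr A$, concavity gives $\alpha(rs)\le(1\vee r)\alpha(s)$.
Together with Jensen's inequality and the definition of $\scr A$, this yields
\begin{equation}\label{AL}
\kappa_t\ge\kappa_T>0,\qquad \int_0^T\kappa_t^2\,\d t<\infty,\qquad
\alpha(0+)=0,\qquad \W_\alpha\le\alpha(\W_k).
\end{equation}
Let $\scr K:=\{(p,q)\in(2,\infty]^2: d/p+2/q<1\}$. For a measurable function $f$
on $[0,T]\times\R^d$, put
\begin{align*}
\|f\|_{\tilde L_p^q}&:=\sup_{y\in\R^d}
\Big\|\,\|f(t,\cdot)\|_{L^p(B(y,1))}\Big\|_{L^q([0,T],\d t)},\\
\|f\|_{L^q\tilde L_p}&:=
\Big\|\sup_{y\in\R^d}\|f(t,\cdot)\|_{L^p(B(y,1))}\Big\|_{L^q([0,T],\d t)}.
\end{align*}

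\begin{enumerate}
\item[\bf(A)] There are $K>0$, $\alpha\in\scr A$, $l\in\mathbb N$, and, for
$0\le i\le l$, pairs $(p_i,q_i)\in\scr K$ and functions $f_i\ge1$ with
$\|f_i\|_{\tilde L_{p_i}^{q_i}}<\infty$, having the following properties.
\item[$(A_1)$] The matrix $\sigma\sigma^*$ is bounded, has a bounded inverse, and
is uniformly continuous in $x$, uniformly in $t$. The weak gradient of $\sigma$
in $x$ exists and satisfies $|\nabla\sigma|\le\sum_{i=1}^lf_i$.
\item[$(A_2)$] $b_t(x,\mu)=b^{(0)}_t(x)+b^{(1)}_t(x,\mu)$, with
$|b^{(0)}|\le f_0$, $|b_t^{(1)}(0,\delta_0)|\le K$ and
\[
|b_t^{(1)}(x,\mu)-b_t^{(1)}(y,\nu)|\le K\{|x-y|+\W_\alpha(\mu,\nu)+\W_k(\mu,\nu)\}.
\]
\item[$(A_3)$] If $b^{(1)}$ is unbounded, then
$\|f_i\|_{L^{q_i}\tilde L_{p_i}}<\infty$ for $0\le i\le l$.
\end{enumerate}

Apart from $(A_3)$, this is assumption (A) of \cite{HW}. The requirement in
$(A_3)$ is automatic if $q_i=\infty$, if $f_i$ is independent of time, or if
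$f_i\in L^{q_i}([0,T];L^{p_i}(\R^d))+L^\infty$. Under {\bf(A)}, equation \eqref{E}
is strongly and weakly well-posed for initial laws in $\scr P_k$, and
$t\mapsto P_t^*\gamma$ is continuous in $\scr P_k$ \cite[Theorem 3.1]{W1}.

We write $\Ent(\nu|\mu):=\int\log\frac{\d\nu}{\d\mu}\,\d\nu$ if $\nu\ll\mu$, and
$\Ent(\nu|\mu):=\infty$ otherwise.

\begin{thm}\label{T1}
Let {\bf(A)} hold with $k=2$. Then, for some constant $c>0$,
\begin{equation}\label{ENT}
\Ent(P_t^*\gamma|P_t^*\tilde\gamma)\le\frac ct\,\W_2(\gamma,\tilde\gamma)^2,
\qquad t\in(0,T],\ \gamma,\tilde\gamma\in\scr P_2.
\end{equation}
\end{thm}

The following example, which is not used in the proofs, shows that $(A_3)$
cannot be deleted.

\begin{exa}\label{EX}
Take $d=m=T=1$, $\sigma=1$, $b^{(1)}_t(x,\mu)=x$ and
\[
b^{(0)}_t(x)=\sum_{n\ge1}\lambda_n\,g(x-\lambda_n^4\e^t),\qquad
\lambda_n:=10^n,\quad g(z):=\operatorname{sgn}(z)1_{\{|z|\le1\}}.
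\]
A fixed unit ball meets the support of at most one summand, and does so for a
time at most $4\lambda_n^{-4}$. Hence $\|b^{(0)}\|_{\tilde L_4^4}^4\le8$. Since
$(4,4)\in\scr K$, all of {\bf(A)} except $(A_3)$ holds.

Start from $X_0=\lambda_n^4+\lambda_n^{-1}$, and put $Z_t:=X_t-\lambda_n^4\e^t$
and $t_n:=\lambda_n^{-3/2}$. Until $Z$ leaves $(0,1)$, we have
\[
\lambda_n^{-1}+\lambda_nt+W_t\le Z_t\le\lambda_n^{-1}+(\lambda_n+1)t+W_t.
\]
The left side stays positive forever with probability $1-\e^{-2}>4/5$. The right
side stays below $1$ on $[0,t_n]$ with probability tending to $1$. So
$\P(Z_{t_n}>0)\ge4/5$ for large $n$. In the same way, $\P(Z_{t_n}<0)\ge4/5$ when
$X_0=\lambda_n^4-\lambda_n^{-1}$. For these two Dirac initial laws and $t=t_n$,
Pinsker's inequality bounds the left side of \eqref{ENT} from below by
$2(3/5)^2$. The right side equals $4c\lambda_n^{-1/2}$, which tends to $0$.
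\end{exa}

From now on, $c$ stands for constants that depend only on $T$, $k$ and the
coefficients. Constants $C$ may also depend on the objects fixed in the argument
at hand.

\subsection{Estimates for classical SDEs}

Let $\scr D$ be the set of measurable maps $\beta:[0,T]\times\R^d\to\R^d$ that are
$K$-Lipschitz in $x$ and satisfy $\sup_t|\beta_t(0)|<\infty$ and
$\|\beta\|_\infty\le\|b^{(1)}\|_\infty$. The last condition is void if $b^{(1)}$
is unbounded. The set $\scr D$ is convex. For $\beta\in\scr D$, consider
\begin{equation}\label{FR}
\d X_t^x=(b_t^{(0)}+\beta_t)(X_t^x)\,\d t+\sigma_t(X_t^x)\,\d W_t,\qquad X_0^x=x.
\end{equation}
Let $p_t^{x,\beta}$ be the law of $X_t^x$, and set
$P_t^\beta f(x):=\E f(X_t^x)$. The matrix $\zeta:=\sigma^*(\sigma\sigma^*)^{-1}$
is bounded by $(A_1)$. We write $\scr B_b$ for the bounded measurable functions on
$\R^d$.

\begin{prp}[\cite{W1,W2}]\label{CL}
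Under {\bf(A)}, equation \eqref{FR} is strongly and weakly well-posed. The
following hold for all $j\ge1$, $t\in(0,T]$ and $x,y,v\in\R^d$, with $c$ and $c_j$
independent of $\beta\in\scr D$.
\begin{enumerate}
\item[$(1)$] $\E|X_t^x|^j\le C_{j,\beta}(1+|x|^j)$ and
$\E\sup_{s\le T}|X_s^x-X_s^y|^j\le c_j|x-y|^j$.
\item[$(2)$] The derivative
$\nabla_vX^x:=\lim_{\vv\downarrow0}\vv^{-1}(X^{x+\vv v}-X^x)$ exists in
$L^j(\P;C([0,T];\R^d))$, is linear in $v$, and satisfies
$\E\sup_{s\le T}|\nabla_vX_s^x|^j\le c_j|v|^j$. For $f\in\scr B_b$,
\begin{equation}\label{BEL}
\nabla_vP_t^\beta f(x)=\E[f(X_t^x)M_t^{x,v}],\qquad
M_t^{x,v}:=\frac1t\int_0^t\<\zeta_s(X_s^x)\nabla_vX_s^x,\d W_s\>.
\end{equation}
\item[$(3)$] The Poincar\'e and log-Harnack inequalities hold:
\begin{align}
\Var f(X_t^x)&\le ct\,P_t^\beta|\nabla f|^2(x),&&f\in C_b^1(\R^d),\label{PI}\\
P_t^\beta f(x)&\le\log P_t^\beta\e^f(y)+\frac ct|x-y|^2,&&f\in\scr B_b.\label{LH}
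\end{align}
\end{enumerate}
\end{prp}

\begin{proof}
In view of Example~\ref{EX}, we quote these results only for $\beta=0$ and reduce
the general case to that one.

For $\beta=0$, (2) is \cite[Theorem 2.1]{W2}, whose proof obtains $\nabla_vX^x$
from a linear SDE. Assertions (1) and (3) are the theorems of
\cite[Section 2.1]{W1} for the domain $\R^d$, where the hypothesis on the Neumann
semigroup is not needed (cf.\ \cite[Section 3]{W2}). See \cite{LLW,XXZZ} for
earlier versions. Infinite exponents may be replaced by large finite ones. The
constants come from the PDE and Krylov estimates of \cite{XXZZ}. They depend on the
coefficients only through the dimensions, the exponents, the norms
$\|f_i\|_{\tilde L_{p_i}^{q_i}}$, and the ellipticity bounds and modulus of
continuity of $\sigma\sigma^*$; cf.\ \cite[Remark 2.1]{W2}.

If $b^{(1)}$ is bounded, we absorb $\beta$ into $b^{(0)}$. Otherwise we remove
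$\beta$ by the change of variables of \cite[Section 2]{YZ}. Let $\bar\beta_t$ be
the convolution of $\beta_t$ with the standard Gaussian density. Let $\theta_t$
be the flow of $\bar\beta$ with $\theta_0=\mathrm{id}$, and let
$\psi_t:=\theta_t^{-1}$. Then $\beta-\bar\beta$ and the first two spatial
derivatives of $\bar\beta,\theta,\psi$ are bounded in terms of $K,T,d$. By
It\^o's formula, $Z_t^x:=\psi_t(X_t^x)$ solves the SDE with coefficients
\[
\hat b=\Big\{\nabla\psi\,(b^{(0)}+\beta-\bar\beta)
+\tfrac12\operatorname{tr}(\sigma\sigma^*\nabla^2\psi)\Big\}\circ\theta,
\qquad \hat\sigma=(\nabla\psi\,\sigma)\circ\theta.
\]
We have
$\|f_i\circ\theta\|_{\tilde L_{p_i}^{q_i}}\le c\|f_i\|_{L^{q_i}\tilde L_{p_i}}$,
which is finite by $(A_3)$. So the case $\beta=0$ applies to $Z$, with constants
independent of $\beta$. The assertions pass to $X_t^x=\theta_t(Z_t^x)$ by the
bounds on $\nabla\theta$ and $\nabla^2\theta$. The weight in \eqref{BEL} is the
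same for $X$ and $Z$, because
$\hat\sigma^*(\hat\sigma\hat\sigma^*)^{-1}=(\zeta\circ\theta)\nabla\theta$.
\end{proof}

We record two consequences. First, $M_t^{x,v}$ is centered and has $L^2$-norm at
most $c|v|/\sqrt t$. So \eqref{BEL} and the mean value theorem give
\begin{equation}\label{MV}
|P_t^\beta f(y)-P_t^\beta f(x)|\le\frac{c|x-y|}{\sqrt t}
\sup_{z\in[x,y]}\sqrt{\Var f(X_t^z)}.
\end{equation}
Truncation does not increase the variance, so \eqref{MV} holds for every
measurable $f$ of polynomial growth.

Second, let $\beta,\tilde\beta\in\scr D$ satisfy
\begin{equation}\label{H}
\sup_x|\tilde\beta_s(x)-\beta_s(x)|\le h_s,\qquad
H_t:=\int_0^th_s^2\,\d s<\infty,\qquad s,t\in(0,T].
\end{equation}
Let $R$ be the stochastic exponential of
$\int_0^\cdot\<\{\zeta_s(\tilde\beta_s-\beta_s)\}(X_s^x),\d W_s\>$, a martingale
whose quadratic variation at time $t$ is at most $cH_t$. By Girsanov's theorem and
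weak uniqueness,
\begin{equation}\label{GIR}
P_t^{\tilde\beta}f(x)=\E[f(X_t^x)R_t],\qquad \E R_t=1,\qquad \E R_t^2\le\e^{cH_t}.
\end{equation}
By the Cauchy--Schwarz inequality, for $f$ of polynomial growth,
\begin{equation}\label{CHI}
|P_t^{\tilde\beta}f(x)-P_t^\beta f(x)|^2\le(\e^{cH_t}-1)\Var f(X_t^x).
\end{equation}

\subsection{Proof of Theorem \ref{T1}}

The first lemma converts \eqref{CHI} into transport bounds. Its last inequality is
known: see \cite{J} in dimension one and \cite{D,L} in general. We include the
usual proof by the Hopf--Lax semigroup.

\begin{lem}\label{TR}
Let $\mu,\nu\in\scr P_2$, $A>0$ and $\chi\ge0$. Suppose that
$\Var_\mu f\le A\mu(|\nabla f|^2)$ for $f\in C_b^1(\R^d)$, and that
$|\nu(f)-\mu(f)|^2\le\chi^2\Var_\mu f$ for $f\in\scr B_b$. Then
\begin{gather*}
\Var_\mu f\le(1+d)\alpha(\sqrt A)^2\quad\text{if }[f]_\alpha\le1,\\
\W_\alpha(\mu,\nu)\le\sqrt{1+d}\,\alpha(\sqrt A)\chi,\qquad
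\W_2(\mu,\nu)\le2\sqrt A\,\chi.
\end{gather*}
\end{lem}

\begin{proof}
Let $z$ be the mean of $\mu$. The Poincar\'e inequality, applied to truncated
coordinates, gives $\mu(|\cdot-z|^2)\le dA$. If $[f]_\alpha\le1$, then
\[
|f(x)-f(z)|^2\le\alpha(\sqrt A)^2\big(1+|x-z|^2/A\big).
\]
Integration proves the first inequality. The second follows from it by truncating
$f$.

For the third, convolve $\mu$ and $\nu$ with $N(0,\delta I)$. The hypotheses
persist with $A+\delta$ in place of $A$, and we may let $\delta\downarrow0$ at the
end. So we may assume that both measures have densities. The Poincar\'e inequality
then extends to bounded Lipschitz $f$. For such $f$, the function
$Q_sf(x):=\inf_y\{f(y)+|x-y|^2/(2s)\}$ is bounded, Lipschitz in $(s,x)$, and
satisfies $\partial_sQ_sf=-\frac12|\nabla Q_sf|^2$ a.e. Put
\[
\mu_s:=\nu+(1-s)^2(\mu-\nu)\ge(1-s)^2\mu,\qquad
a_s:=(1-s)\,\mu(|\nabla Q_sf|^2)^{1/2}.
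\]
For a.e.\ $s\in(0,1)$,
\begin{align*}
\frac{\d}{\d s}\mu_s(Q_sf)
&=2(1-s)(\nu-\mu)(Q_sf)-\tfrac12\mu_s(|\nabla Q_sf|^2)\\
&\le2\sqrt A\,\chi a_s-\tfrac12a_s^2\le2A\chi^2.
\end{align*}
Thus $\nu(Q_1f)-\mu(f)\le2A\chi^2$. By Kantorovich duality, the supremum of the
left side over $f$ is $\frac12\W_2(\mu,\nu)^2$.
\end{proof}

By \eqref{PI}, we may take $\mu=p_t^{x,\beta}$ and $A=ct$. In particular,
\begin{equation}\label{VAR}
\Var f(X_t^x)\le c\,\alpha(\sqrt t)^2\qquad\text{if }[f]_\alpha\le1.
\end{equation}

\begin{lem}\label{ST}
If $\beta,\tilde\beta\in\scr D$ satisfy \eqref{H}, then for $t\in(0,T]$ and
$x,y\in\R^d$,
\[
(\W_\alpha+\W_2)(p_t^{x,\beta},p_t^{y,\tilde\beta})\le c\,\kappa_t|x-y|+c\sqrt{H_t}.
\]
\end{lem}

\begin{proof}
By \eqref{MV}, \eqref{VAR}, Proposition~\ref{CL}(1) and $\kappa_t\ge\kappa_T$,
\[
(\W_\alpha+\W_2)(p_t^{x,\beta},p_t^{y,\beta})\le c\,\kappa_t|x-y|.
\]
Next we pass from $\beta$ to $\tilde\beta$ through the drifts
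$\beta+\frac in(\tilde\beta-\beta)\in\scr D$, $0\le i\le n$. Consecutive ones
satisfy \eqref{H} with $h/n$ in place of $h$. So \eqref{CHI}, Lemma~\ref{TR} and
the triangle inequality give
\[
(\W_\alpha+\W_2)(p_t^{y,\beta},p_t^{y,\tilde\beta})
\le cn\big(\e^{cH_t/n^2}-1\big)^{1/2}.
\]
Let $n\to\infty$ and add the two bounds.
\end{proof}

We return to \eqref{E}. For $\gamma\in\scr P_k$, the drift
$\beta_t^\gamma:=b_t^{(1)}(\cdot,P_t^*\gamma)$ belongs to $\scr D$. We abbreviate
the superscript $\beta^\gamma$ to $\gamma$. Uniqueness for \eqref{FR} gives
\begin{equation}\label{MIX}
P_t^*\gamma=\int_{\R^d}p_t^{x,\gamma}\,\gamma(\d x).
\end{equation}
The next lemma is stated for all $k$, so that it also serves in Section~3.

\begin{lem}\label{REG}
Put $\rho:=\W_\alpha+\W_2$ if $k=2$, and $\rho:=\W_\alpha$ otherwise. Assume
{\bf(A)} and $|b_t(x,\mu)-b_t(x,\nu)|\le K\rho(\mu,\nu)$. Then
\[
\rho(P_t^*\gamma,P_t^*\tilde\gamma)\le c\,\kappa_t\W_k(\gamma,\tilde\gamma),
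\qquad t\in(0,T],\ \gamma,\tilde\gamma\in\scr P_k.
\]
Moreover, $\beta^\gamma$ and $\beta^{\tilde\gamma}$ satisfy \eqref{H} with
$H_T\le c\W_k(\gamma,\tilde\gamma)^2$.
\end{lem}

\begin{proof}
Let $w:=\W_k(\gamma,\tilde\gamma)$ and
$h_t:=K\rho(P_t^*\gamma,P_t^*\tilde\gamma)$. By \eqref{AL}, $h$ is continuous, so
\eqref{H} holds for $\beta^\gamma,\beta^{\tilde\gamma}$. Both $\W_\alpha$ and
$\W_2^2$ are jointly convex. Using \eqref{MIX} and integrating Lemma~\ref{ST}
against an optimal coupling of $\gamma$ and $\tilde\gamma$, we get
\[
H_t'=h_t^2\le c\,\kappa_t^2w^2+cH_t.
\]
Since $\kappa\in L^2([0,T])$, Gronwall's lemma gives $H_T\le cw^2$. Substituting
this back and using $\kappa_t\ge\kappa_T$, we obtain $h_t\le c\kappa_tw$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We combine \eqref{LH} with a change of drift, as in \cite[Section 4]{W1}. Let
$f\in\scr B_b$. Apply \eqref{GIR} with $\beta=\beta^{\tilde\gamma}$ and
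$\tilde\beta=\beta^\gamma$. The Cauchy--Schwarz inequality gives
$(P_t^\gamma\e^{f/2})^2\le\e^{cH_T}P_t^{\tilde\gamma}\e^f$. Hence \eqref{LH} for
$f/2$ yields
\[
P_t^\gamma f(x)\le2\log P_t^\gamma\e^{f/2}(y)+\frac ct|x-y|^2
\le\log P_t^{\tilde\gamma}\e^f(y)+cH_T+\frac ct|x-y|^2.
\]
Integrate against an optimal coupling of $\gamma$ and $\tilde\gamma$. By Jensen's
inequality, \eqref{MIX} and Lemma~\ref{REG},
\[
P_tf(\gamma)-\log P_t\e^f(\tilde\gamma)\le\frac ct\,\W_2(\gamma,\tilde\gamma)^2.
\]
This is the log-Harnack inequality. The supremum of its left side over
$f\in\scr B_b$ is $\Ent(P_t^*\gamma|P_t^*\tilde\gamma)$.
\end{proof}

\section{Bismut Formula}

Throughout this section $k\in(1,\infty)$ is arbitrary and $k^*:=k/(k-1)$. We use
the following two derivatives in the measure variable; see \cite{HW,RW21}.

\begin{defn}
Let $F$ be a continuous function on $\scr P_k$ with values in $\R$ or $\R^d$.
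\begin{enumerate}
\item[(1)] $F$ is intrinsically differentiable at $\mu$ if
\[
D^I_\phi F(\mu):=\lim_{\vv\downarrow0}
\frac{F(\mu\circ(\mathrm{id}+\vv\phi)^{-1})-F(\mu)}{\vv}
\]
exists for all $\phi\in T_{\mu,k}:=L^k(\R^d\to\R^d;\mu)$ and is a bounded linear
map of $\phi$. The norm of this map is written $\|D^IF(\mu)\|_{L^{k^*}(\mu)}$.
\item[(2)] $F$ is extrinsically differentiable if the limit
\[
D^EF(\mu)(z):=\lim_{\vv\downarrow0}\frac{F((1-\vv)\mu+\vv\delta_z)-F(\mu)}{\vv}
\]
exists for all $\mu\in\scr P_k$ and $z\in\R^d$.
\end{enumerate}
\end{defn}

The continuity of $F$ in (2) is tacit in \cite{HW}. It is needed there to recover
$F$ from $D^EF$: the indicator function of the finitely supported measures, for
instance, has $D^EF=0$.

\subsection{Main result}

\begin{enumerate}
\item[\bf(B)] The drift is $b_t(x,\mu)=b_t^{(0)}(x)+b_t^{(1)}(x,\mu)$, and the
following hold.
\item[$(B_1)$] $\sigma$ and $b^{(0)}$ are as in {\bf(A)}, including $(A_3)$.
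\item[$(B_2)$] Each $b_t^{(1)}(y,\cdot)$ is extrinsically differentiable, and
$D^Eb_t^{(1)}(y,\nu)(z)$ is continuous in $(y,\nu,z)$. There are $c_0>0$ and
$\alpha\in\scr A$ with $\alpha(r)\le c_0(1+r^{k-1})$ such that
$[D^Eb_t^{(1)}(y,\nu)]_\alpha\le1$ for all $t,y,\nu$.
\item[$(B_3)$] Each $b_t^{(1)}(\cdot,\nu)$ is differentiable, and
$\sup_{t,y,\nu}\{|b_t^{(1)}(0,\delta_0)|+|\nabla b_t^{(1)}(y,\nu)|\}<\infty$.
\end{enumerate}

Lemma~\ref{CH} below shows that {\bf(B)} implies {\bf(A)}. For $\mu\in\scr P_k$,
let $X^{x,\mu}$ solve \eqref{FR} with $\beta=\beta^\mu$. Let $\scr B_{j,b}$ be the
class of measurable $f$ for which $f/(1+|\cdot|^j)$ is bounded.

\begin{thm}\label{T2}
Let {\bf(B)} hold. There is a constant $c>0$ such that the following are true for
every $t\in(0,T]$.
\begin{enumerate}
\item[$(1)$] For $y\in\R^d$ and $\nu\in\scr P_k$, the function
$P_t[D^Eb_t^{(1)}(y,\nu)]$ is intrinsically differentiable on $\scr P_k$, and
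\[
\big\|D^IP_t[D^Eb_t^{(1)}(y,\nu)](\mu)\big\|_{L^{k^*}(\mu)}
\le\frac{c\,\alpha(\sqrt t)}{\sqrt t},\qquad\mu\in\scr P_k.
\]
\item[$(2)$] For $f\in\scr B_{k-1,b}$, the function $P_tf$ is intrinsically
differentiable on $\scr P_k$. For $\mu\in\scr P_k$ and $\phi\in T_{\mu,k}$,
\begin{equation}\label{BIS}
\begin{split}
D^I_\phi P_tf(\mu)=\int_{\R^d}\E\bigg[f(X_t^{x,\mu})\int_0^t
\Big\<\zeta_s(X_s^{x,\mu})\Big\{&\frac1t\nabla_{\phi(x)}X_s^{x,\mu}\\
&+N_s(X_s^{x,\mu})\Big\},\d W_s\Big\>\bigg]\mu(\d x),
\end{split}
\end{equation}
where $N_s(y):=\{D^I_\phi P_s[D^Eb_s^{(1)}(y,\nu)](\mu)\}|_{\nu=P_s^*\mu}$.
Moreover,
\begin{equation}\label{GR}
\|D^IP_tf(\mu)\|_{L^{k^*}(\mu)}\le\frac c{\sqrt t}\big(P_t|f|^{k^*}(\mu)\big)^{1/k^*}.
\end{equation}
\end{enumerate}
\end{thm}

\subsection{Proof of Theorem \ref{T2}}

We need two elementary lemmas. The first is a known chain rule, cf.\ \cite{RW21}.
Put
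\[
U_t(y,\nu)(z):=D^Eb_t^{(1)}(y,\nu)(z)-D^Eb_t^{(1)}(y,\nu)(0).
\]
By $(B_2)$, we have $[U_t(y,\nu)]_\alpha\le1$ and
$|U_t(y,\nu)(z)|\le c_0(1+|z|^{k-1})$.

\begin{lem}\label{CH}
Under {\bf(B)}, for $\nu,\nu'\in\scr P_k$,
\[
b_t(y,\nu')-b_t(y,\nu)
=(\nu'-\nu)\bigg(\int_0^1U_t\big(y,\nu+r(\nu'-\nu)\big)\,\d r\bigg).
\]
In particular $|b_t(y,\nu')-b_t(y,\nu)|\le\W_\alpha(\nu,\nu')$, so {\bf(A)} holds
and Lemma~\ref{REG} applies.
\end{lem}

\begin{proof}
Both sides are continuous in $(\nu,\nu')$, by $(B_2)$, \eqref{AL} and dominated
convergence. So we may assume that $\nu$ and $\nu'$ have the same finite support
$\{z_1,\dots,z_n\}$. For $w\in(0,\infty)^n$, let
$\nu_w:=\sum_iw_i\delta_{z_i}/\sum_jw_j$. The continuous function
$w\mapsto b_t^{(1)}(y,\nu_w)$ has the continuous right partial derivatives
$D^Eb_t^{(1)}(y,\nu_w)(z_i)/\sum_jw_j$, so it is $C^1$. Integrate its derivative
along the segment from the weights of $\nu$ to those of $\nu'$, and note that
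$\nu'-\nu$ annihilates constants.
\end{proof}

The second lemma allows the test function to vary with the starting point.

\begin{lem}\label{CV}
Fix $\beta\in\scr D$, $t\in(0,T]$ and $x,v\in\R^d$. Let $f_n\to f$ pointwise,
where the $f_n$ are measurable and $|f_n|\le C(1+|\cdot|^j)$ for some $C,j$.
\begin{enumerate}
\item[$(1)$] If $x_n\to x$, then $f_n(X_t^{x_n})\to f(X_t^x)$ in $L^2(\P)$.
\item[$(2)$] If $\vv_n\downarrow0$, then
$\vv_n^{-1}\{P_t^\beta f_n(x+\vv_nv)-P_t^\beta f_n(x)\}\to\E[f(X_t^x)M_t^{x,v}]$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By the moment bounds, convergence in probability suffices. Let
$g\in C_b(\R^d)$. Then $g(X_t^{x_n})\to g(X_t^x)$ in probability, and \eqref{MV}
gives
\[
\E[1\wedge|f_n-g|(X_t^{x_n})]\le\E[1\wedge|f_n-g|(X_t^x)]+c|x_n-x|/\sqrt t.
\]
Hence
\[
\limsup_{n\to\infty}\E[1\wedge|f_n(X_t^{x_n})-f(X_t^x)|]
\le2\E[1\wedge|f-g|(X_t^x)].
\]
The right side is arbitrarily small for a suitable $g$.

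(2) Let $g\in\scr B_b$. Apply \eqref{BEL} to $g$ and \eqref{MV} to $f_n-g$. By (1),
\[
\sup_{z\in[x,x+\vv_nv]}\|(f_n-g)(X_t^z)\|_{L^2(\P)}\to\|(f-g)(X_t^x)\|_{L^2(\P)}.
\]
So the upper limit of the error in (2) is at most
$c|v|t^{-1/2}\|(f-g)(X_t^x)\|_{L^2(\P)}$, which is again arbitrarily small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Fix $\mu\in\scr P_k$ and take $\beta=\beta^\mu$. We write $X^x$ for $X^{x,\mu}$.
By Proposition~\ref{CL}(1) and Kolmogorov's criterion, we may choose $X_t^x$
continuous in $(t,x)$.

(a) \emph{Continuity.} Let $t>0$, $f\in\scr B_{k,b}$, and $\gamma\to\mu$ in
$\scr P_k$. By \eqref{MIX}, \eqref{CHI} and Lemma~\ref{REG},
\[
|P_tf(\gamma)-\gamma(P_t^\mu f)|
\le C\big(\e^{c\W_k(\gamma,\mu)^2}-1\big)^{1/2}\gamma(1+|\cdot|^k)\to0.
\]
The function $P_t^\mu f$ lies in $\scr B_{k,b}$ and is continuous by \eqref{MV}.
So $\gamma(P_t^\mu f)\to\mu(P_t^\mu f)=P_tf(\mu)$. Thus $P_tf$ is continuous at
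$\mu$. In particular, $P_t^*\gamma\to P_t^*\mu$ in $\scr P_k$.

(b) \emph{A weakly convergent subsequence.} Fix $\phi\in T_{\mu,k}$. For
$\vv\in(0,1]$, put $x_\vv:=x+\vv\phi(x)$,
$\mu_\vv:=\mu\circ(\mathrm{id}+\vv\phi)^{-1}$, and
\[
N_t^\vv(y):=\frac{b_t(y,P_t^*\mu_\vv)-b_t(y,P_t^*\mu)}\vv,\qquad
\eta_t^{\vv,x}:=(\zeta_tN_t^\vv)(X_t^{x_\vv}).
\]
Since $\W_k(\mu_\vv,\mu)\le\vv\|\phi\|_{L^k(\mu)}$, Lemma~\ref{REG} gives
\begin{equation}\label{BD}
|N_t^\vv(y)|+|\eta_t^{\vv,x}|\le c\,\kappa_t\|\phi\|_{L^k(\mu)}.
\end{equation}
So $(\eta^\vv)$ is bounded in the Hilbert space $\mathbb H$ of progressively
measurable elements of $L^2(\d t\otimes\mu\otimes\P;\R^m)$. Every sequence
$\vv_n\downarrow0$ therefore has a subsequence, which we do not relabel, along
which $\eta^{\vv_n}$ converges weakly to some $\eta\in\mathbb H$. Closed convex
sets are weakly closed, so $\eta$ also obeys the bound \eqref{BD}.

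(c) \emph{Difference quotients along this subsequence.} Let $t>0$, and let
$f_n\to f$ pointwise, with $f_n$ measurable and $|f_n|\le C(1+|\cdot|^{k-1})$. We
claim that
\begin{equation}\label{LIM}
\frac{P_tf_n(\mu_{\vv_n})-P_tf_n(\mu)}{\vv_n}\to L_t(f;\phi,\eta),
\end{equation}
where
\[
L_t(f;\phi,\eta):=\int_{\R^d}\E\bigg[f(X_t^x)\bigg(M_t^{x,\phi(x)}
+\int_0^t\<\eta_s^x,\d W_s\>\bigg)\bigg]\mu(\d x).
\]
Write $\vv=\vv_n$, and let $R^{\vv,x}$ be the stochastic exponential of
$\vv\int_0^\cdot\<\eta_s^{\vv,x},\d W_s\>$. As in \cite{HW}, we use \eqref{MIX} and
\eqref{GIR} to split the quotient in \eqref{LIM} into
\[
\int_{\R^d}\frac{P_t^\mu f_n(x_\vv)-P_t^\mu f_n(x)}\vv\,\mu(\d x)
+\int_{\R^d}\E\bigg[f_n(X_t^{x_\vv})\frac{R_t^{\vv,x}-1}\vv\bigg]\mu(\d x).
\]
By \eqref{GIR} and \eqref{BD}, we have $\E|R_s^{\vv,x}-1|^2\le C\vv^2$ for all
$s,x$. It\^o's isometry then gives
\begin{equation}\label{LIN}
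\E\bigg|\frac{R_t^{\vv,x}-1}\vv-\int_0^t\<\eta_s^{\vv,x},\d W_s\>\bigg|^2
=\E\int_0^t|R_s^{\vv,x}-1|^2|\eta_s^{\vv,x}|^2\,\d s\le C\vv^2.
\end{equation}
By \eqref{MV}, the moment bounds and the Cauchy--Schwarz inequality, both
integrands in the splitting are dominated by $C(1+|x|+|\phi(x)|)^k\in L^1(\mu)$.
By Lemma~\ref{CV}(2), the first integral converges to $L_t(f;\phi,0)$. By
Lemma~\ref{CV}(1) and \eqref{LIN}, the second equals
\[
\int_{\R^d}\E\bigg[f(X_t^x)\int_0^t\<\eta_s^{\vv,x},\d W_s\>\bigg]\mu(\d x)+o(1).
\]
The part of this integral over $\{|x|\le r\}$ is a continuous linear functional of
$\eta^\vv\in\mathbb H$. The remaining part is at most
$C\int_{\{|x|>r\}}(1+|x|^{k-1})\,\mu(\d x)$ in absolute value, for every
$\eta^\vv$ and for $\eta$. Letting $n\to\infty$ and then $r\to\infty$ proves
\eqref{LIM}.

(d) \emph{Identification of $\eta$.} Fix $t>0$ and $y\in\R^d$, and take
\[
f_n:=\int_0^1U_t\big(y,P_t^*\mu+r(P_t^*\mu_{\vv_n}-P_t^*\mu)\big)\,\d r.
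\]
By (a) and $(B_2)$, $f_n\to U_t(y,P_t^*\mu)$ pointwise. By Lemma~\ref{CH}, the
quotient in \eqref{LIM} is now exactly $N_t^{\vv_n}(y)$. Applying \eqref{LIM} to
each component, we get
\[
N_t^{\vv_n}(y)\to L_t\big(U_t(y,P_t^*\mu);\phi,\eta\big)
\qquad\text{for all }t\in(0,T],\ y\in\R^d.
\]
Now apply Lemma~\ref{CV}(1) to the functions $\zeta_tN_t^{\vv_n}$. With \eqref{BD}
and dominated convergence, it shows that $\eta^{\vv_n}$ converges strongly in
$\mathbb H$. The strong and weak limits agree, that is,
\begin{equation}\label{VOL}
\eta_t^x=\zeta_t(X_t^x)\,L_t\big(U_t(y,P_t^*\mu);\phi,\eta\big)\big|_{y=X_t^x}
\qquad\d t\otimes\mu\otimes\P\text{-a.e.}
\end{equation}

Regard \eqref{VOL} as an equation for $\eta\in\mathbb H$ with $\eta/\kappa$
bounded. It is linear in the pair $(\phi,\eta)$. Suppose that $\eta$ solves it
with $\phi=0$, and put $u(t):=\int_0^t\int\E|\eta_s^x|^2\mu(\d x)\,\d s$.
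Stochastic integrals are centered, so \eqref{VAR} and the Cauchy--Schwarz
inequality give
\[
\sup_y\big|L_t\big(U_t(y,P_t^*\mu);0,\eta\big)\big|^2\le c\,\alpha(\sqrt T)^2u(t).
\]
Hence $u'\le cu$ a.e., and so $u=0$. It follows that for each $\phi$, equation
\eqref{VOL} has exactly one solution $\eta^\phi$, namely the weak limit found in
(b), and that $\eta^\phi$ is linear in $\phi$.

(e) \emph{Conclusion.} The limit in \eqref{LIM} is thus the same for all
subsequences chosen in (b). Taking $f_n=f$, we obtain
\[
D^I_\phi P_tf(\mu)=L_t(f;\phi,\eta^\phi),\qquad t\in(0,T],\ f\in\scr B_{k-1,b},
\]
and this is linear in $\phi$. By Proposition~\ref{CL}(2), \eqref{BD} and the
Burkholder--Davis--Gundy inequality, the factor multiplying $f(X_t^x)$ in $L_t$
has norm at most $c\|\phi\|_{L^k(\mu)}/\sqrt t$ in $L^k(\mu\otimes\P)$. H\"older's
inequality gives \eqref{GR}. Together with (a), this proves that $P_tf$ is
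intrinsically differentiable.

The components of $D^Eb_s^{(1)}(y,\nu)$ lie in $\scr B_{k-1,b}$ and differ from
those of $U_s(y,\nu)$ by constants. So \eqref{VOL} reads
$\eta_s^{\phi,x}=(\zeta_sN_s)(X_s^x)$, which proves \eqref{BIS}. The same
observation gives the differentiability in (1). Finally, since
$[D^Eb_t^{(1)}(y,\nu)]_\alpha\le1$, Lemma~\ref{REG} yields
\[
\big|D^I_\phi P_t[D^Eb_t^{(1)}(y,\nu)](\mu)\big|
\le\limsup_{\vv\downarrow0}\frac{\W_\alpha(P_t^*\mu_\vv,P_t^*\mu)}\vv
\le c\,\kappa_t\|\phi\|_{L^k(\mu)},
\]
which is the estimate in (1).
\end{proof}

\begin{thebibliography}{99}

\bibitem{B} J.-M. Bismut, \emph{Large Deviations and the Malliavin Calculus},
Birkh\"auser, Boston, 1984.

\bibitem{D} Y. Ding, \emph{A note on quadratic transportation and divergence
inequality}, Statist. Probab. Lett. 100 (2015).

\bibitem{EL} K. D. Elworthy, X.-M. Li, \emph{Formulae for the derivatives of heat
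semigroups}, J. Funct. Anal. 125 (1994).

\bibitem{HRW} X. Huang, P. Ren, F.-Y. Wang, \emph{Probability distance estimates
between diffusion processes and applications to singular McKean--Vlasov SDEs},
arXiv:2304.07562.

\bibitem{HW} X. Huang, F.-Y. Wang, \emph{Log-Harnack inequality and Bismut formula
for McKean--Vlasov SDEs with singularities in all variables}, arXiv:2207.11536.

\bibitem{J} B. Jourdain, \emph{Equivalence of the Poincar\'e inequality with a
transport-chi-square inequality in dimension one}, Electron. Commun. Probab. 17
(2012); arXiv:1206.5931.

\bibitem{LLW} H. Li, D. Luo, J. Wang, \emph{Harnack inequalities for SDEs with
multiplicative noise and non-regular drift}, arXiv:1310.4382.

\bibitem{L} Y. Liu, \emph{The Poincar\'e inequality and quadratic
transportation-variance inequalities}, Electron. J. Probab. 25 (2020);
arXiv:1902.04196.

\bibitem{R} P. Ren, \emph{Bismut formula for intrinsic derivative of DDSDEs with
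singular interactions}, arXiv:2604.08899.

\bibitem{RW19} P. Ren, F.-Y. Wang, \emph{Bismut formula for Lions derivative of
distribution dependent SDEs and applications}, J. Differential Equations 267
(2019).

\bibitem{RW21} P. Ren, F.-Y. Wang, \emph{Derivative formulas in measure on
Riemannian manifolds}, Bull. Lond. Math. Soc. 53 (2021).

\bibitem{W10} F.-Y. Wang, \emph{Harnack inequalities on manifolds with boundary and
applications}, J. Math. Pures Appl. 94 (2010).

\bibitem{W18} F.-Y. Wang, \emph{Distribution dependent SDEs for Landau type
equations}, Stochastic Process. Appl. 128 (2018).

\bibitem{W1} F.-Y. Wang, \emph{Distribution dependent reflecting stochastic
differential equations}, Sci. China Math. 66 (2023); arXiv:2106.12737.

\bibitem{W2} F.-Y. Wang, \emph{Derivative formula for singular McKean--Vlasov
SDEs}, Commun. Pure Appl. Anal. 22 (2023); arXiv:2109.02030.

\bibitem{XXZZ} P. Xia, L. Xie, X. Zhang, G. Zhao, \emph{$L^q(L^p)$-theory of
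stochastic differential equations}, Stochastic Process. Appl. 130 (2020);
arXiv:1908.01255.

\bibitem{YZ} C. Yuan, S.-Q. Zhang, \emph{A Zvonkin's transformation for stochastic
differential equations with singular drift and related applications},
arXiv:1910.05903.

\end{thebibliography}
\end{document}
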